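\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
  \newtheorem{thm}{Theorem}[section]
  \newtheorem{lem}[thm]{Lemma}
  \newtheorem{cor}[thm]{Corollary}
  \newtheorem{prop}[thm]{Proposition}
  \newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
  \newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\BG}{BG}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\supp}{supp}
\newcommand{\blap}{\bar\Delta}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[A variational proof of Laplacian comparison]
{A variational proof of the Laplacian comparison for Alexandrov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We give a short proof of the Laplacian comparison theorem of Kuwae
  and Shioya.  The infinitesimal Bishop-Gromov condition implies, by a
  purely metric argument, that adding a non-negative function to the
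  distance function cannot decrease a weighted integral of its slope.
  The theorem is the first order condition for this minimum.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Kuwae and Shioya \cite{KS:lap} showed that, on an Alexandrov space, an
infinitesimal form of the Bishop-Gromov inequality implies the
Laplacian comparison for the distance function.  The purpose of this
paper is to derive their theorem from an elementary minimizing
property of that function.

We begin with the hypothesis.  For $\kappa \in \R$, let $s_\kappa$
solve $s_\kappa'' + \kappa s_\kappa = 0$, $s_\kappa(0) = 0$,
$s_\kappa'(0) = 1$, and put $\cot_\kappa := s_\kappa'/s_\kappa$.
Put $R := \pi/\sqrt{\kappa}$ if $\kappa > 0$, and $R := +\infty$
otherwise.  Let $M$ be an $n$-dimensional Alexandrov space, possibly
with boundary, whose curvature is locally bounded below by constants
unrelated to $\kappa$.  We write $\Hm^n$ for its Hausdorff measure, fix
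$p \in M$, and set $r := d(p,\cdot)$.  For $0 < t \le 1$, let $W_t$
consist of the points $x$ for which some $y \in M$ satisfies
\begin{equation} \label{eq:fiber}
  r(x) = t\,r(y), \qquad d(x,y) = (1-t)\,r(y).
\end{equation}
Thus $x$ lies on a minimal geodesic from $p$ to $y$.  As geodesics do
not branch, $x$ determines $y$, and we write $y = \Phi_t(x)$.

\medskip
{\bf Condition $\BG(\kappa)$ at $p$:} For every $t \in (\,0,1\,]$,
\[
d(\Phi_{t\,*}\Hm^n) \ge
\frac{t\,s_\kappa(tr)^{n-1}}{s_\kappa(r)^{n-1}}\,d\Hm^n
\quad\text{on $\{0 < r < R\}$}.
\]

This is a one-point version of the measure contraction property
(cf.~\cite{Oh}).  An open subset $M^* \subset M$ of full measure is a
manifold and carries a canonical Riemannian metric $g$
(see \S\ref{sec:prelim}).  In its charts, the \emph{distributional
Laplacian} of $r$ is
\[
\blap r := -D_i(\sqrt{|g|}\,g^{ij}\,\partial_j r),
\]
where $D_i$ denotes differentiation in the sense of distributions.

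\begin{thm}[Laplacian Comparison Theorem; \cite{KS:lap}] \label{thm:main}
  Suppose that $n \ge 2$ and that $\BG(\kappa)$ holds at $p$.  Then
  $\blap r$ is a signed Radon measure on $M^* \setminus \{p\}$, and
  \begin{equation} \label{eq:main}
    d\blap r \ge -(n-1)\cot_\kappa(r)\,d\Hm^n
    \quad\text{on $M^* \setminus \{p\}$}.
  \end{equation}
  Moreover, every Lipschitz function $f \ge 0$ with compact support in
  $M \setminus \{p\}$ satisfies
  \begin{equation} \label{eq:weak}
    \int_M \bigl\{ \langle \nabla r,\nabla f \rangle
    + (n-1)\cot_\kappa(r)\,f \bigr\}\,d\Hm^n \ge 0.
  \end{equation}
\end{thm}

The support of $f$ may meet the boundary, the singular set, and the
set $\{r = R\}$.  Since curvature $\ge \kappa$ implies $\BG(\kappa)$ at
every point (Theorem 1.1 of \cite{KS:BG}), the theorem contains the
following.

\begin{cor}
  If $n \ge 2$ and $M$ has curvature $\ge \kappa$, then
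  \eqref{eq:main} holds for each choice of $p$.
\end{cor}

Versions of the corollary go back to Petrunin \cite{Pt} and von
Renesse \cite{Rs}.  The proof of the theorem in \cite{KS:lap} rests on
a Green formula, obtained by BV calculus, and on the approximation of
a region by thin radial tubes.  Comparison theorems for metric measure
spaces were later proved by optimal transport (Gigli \cite{Gi}; see
also \cite{GM}) and by disintegration along rays (Cavalletti-Mondino
\cite{CM}).

The simplest earlier proof that we know, and the closest to ours, is
the second proof of Kuwae and Shioya (Theorem 4.1 of \cite{KS:split}),
which also treats weighted measures.  It obtains \eqref{eq:weak} by
differentiating the Bishop-Gromov condition at $t = 1$ along the curves
$t \mapsto \Phi_t(x)$.  This requires two geometric results.  The
curves must exist for almost every $x$, which means that the cut-locus
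of $p$ is a null set, and their velocity must be identified with
$-r\nabla r$ (cf.~Proposition 3.1 and Lemma 4.1 of \cite{OS}).

We keep from \cite{KS:split} the idea of letting $t \to 1$, but we
appeal to neither result and differentiate nothing in $t$.  The
argument runs as follows.  After a change of measure, $\BG(\kappa)$
becomes the inequality $\Phi_{t\,*}\mu \ge \mu$, with no coefficient.
We test it on the \emph{minimum} of a function $u \ge 0$ over the
fibers of $\Phi_t$.  This minimum is defined everywhere, however many
geodesics end at a point, so the cut-locus plays no role.  The
definition of the slope $\lip$ and Fatou's lemma then give
\begin{equation} \label{eq:idea}
  \int_M \frac{\lip(r+u) - 1}{s_\kappa(r)^{n-1}}\,d\Hm^n \ge 0,
\end{equation}
with equality for $u = 0$.  The first order condition at $u = 0$ is
\eqref{eq:weak}.  The Riemannian structure, which is needed to state
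the theorem, enters only in this last step, through the identity
$\lip v = |\nabla v|$.

The individual devices are familiar.  Bounding difference quotients by
the slope of a perturbed function is the comparison of `horizontal and
vertical derivatives' of Ambrosio-Gigli-Savar\'e \cite{AGS} and Gigli
\cite{Gi}, and the minimum over fibers is a kind of inf-convolution.
Our contribution is the direct passage from $\BG(\kappa)$ to
\eqref{eq:idea}.

In \S\ref{sec:prelim} we state the standard facts to be used.  The
measure $\mu$ is introduced in \S\ref{sec:BG}, and the theorem is
proved in \S\ref{sec:LapComp}.

\section{Preliminaries} \label{sec:prelim}

\subsection{Alexandrov spaces}

The space $M$ is proper and geodesic, and $\Hm^n$ is finite on bounded
sets and positive on non-empty open sets \cite{BGP}.  By
\eqref{eq:fiber}, $W_t$ is closed and each fiber $\Phi_t^{-1}(y)$,
$y \in M$, is non-empty and compact.

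\begin{fact}[Triangle comparison; \cite{BGP}, cf.~\S 2 of \cite{KS:split}]
  \label{fact:Lip}
  Given $b > 0$ and $0 < t_0 < 1$, there is a constant $L$ such that
  $\Phi_t$ is $L$-Lipschitz on $\Phi_t^{-1}(B(p,b))$ for all
  $t \in [\,t_0,1\,]$.
\end{fact}

Indeed, triangles with vertices in the ball $B(p,b)$ satisfy the
comparison with a plane of some curvature $-k^2 < 0$, and
$L = \sinh(kb)/\sinh(kt_0b)$ works in that plane.

\subsection{Riemannian structure}

Let $M^*$ be the set of points at which the space of directions has
volume greater than that of $S^{n-1}$ minus a small constant
$\delta_n > 0$.  If $M$ has boundary, the space of directions is taken
in the double of $M$.

\begin{fact}[\cite{OS,KMS}; see also \S 2 of \cite{Be}] \label{fact:g}
  \mbox{}
  \begin{enumerate}
  \item $M^*$ is open and is a $C^\infty$ manifold, possibly with
    boundary, with locally bi-Lipschitz charts.  Both
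    $M \setminus M^*$ and $\partial M^*$ are $\Hm^n$-null.
  \item There is a measurable Riemannian metric $g$ on $M^*$, locally
    bounded and locally uniformly elliptic, such that in each chart
    $d\Hm^n = \sqrt{|g|}\,dx$ and, for almost every $y$,
    \[
    d(x,y) = (1+o(1))\,|x-y|_{g(y)} \quad\text{as $x \to y$}.
    \]
  \end{enumerate}
\end{fact}

The \emph{slope} of a Lipschitz function $v$ on $M$ is the Borel
function
\[
\lip v(y) := \limsup_{x \to y} \frac{|v(x)-v(y)|}{d(x,y)}.
\]
Following a minimal geodesic toward $p$, we see that $\lip r = 1$ on
$M \setminus \{p\}$.  By Rademacher's theorem in a chart, $v$ is
differentiable at almost every $y$.  By Fact \ref{fact:g}(2), its slope
at almost every such point is the norm of $dv_y$ with respect to
$g(y)$.  That is,
\begin{equation} \label{eq:slope}
  \lip v = |\nabla v| \quad\text{$\Hm^n$-a.e.}
\end{equation}

\section{Condition $\BG(\kappa)$} \label{sec:BG}

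From now on, $n \ge 2$ and $\BG(\kappa)$ holds at $p$.  Define
\[
d\mu := w(r)\,d\Hm^n, \qquad
w(\rho) :=
\begin{cases}
  1/(\rho\,s_\kappa(\rho)^{n-1}) &\text{if $0 < \rho < R$},\\
  0 &\text{otherwise}.
\end{cases}
\]

\begin{lem} \label{lem:mono}
  We have $\Phi_{t\,*}\mu \ge \mu$ for all $t \in (\,0,1\,]$.
\end{lem}

\begin{proof}
  On $\{0 < r < R\}$, where $\mu$ is concentrated, the coefficient in
  $\BG(\kappa)$ equals $w(r)/w(tr)$.  Since $r = t\,r\circ\Phi_t$ on
  $W_t$, we have there
  $d(\Phi_{t\,*}\mu) = w(tr)\,d(\Phi_{t\,*}\Hm^n) \ge w(r)\,d\Hm^n$.
\end{proof}

The next lemma is trivial for $\kappa \le 0$.  It serves only to deal
with the pole of $\cot_\kappa$ at $R$ (compare Corollary 3.3 of
\cite{KS:lap}).

\begin{lem} \label{lem:pole}
  The measure $\mu$ is finite on compact subsets of
  $M \setminus \{p\}$.  We have $r < R$ almost everywhere, and hence
  $r \le R$ everywhere.
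\end{lem}

\begin{proof}
  Let $\kappa > 0$.  Lemma \ref{lem:mono} with $t = 1/2$ gives
  \[
  C := \mu(\{R/2 \le r < R\}) \le \mu(\{R/4 \le r < R/2\}) < +\infty,
  \]
  which proves the first assertion.  Let $\phi$ equal $w$ on
  $[\,R/2,R\,)$ and $0$ elsewhere.  Fix $b > R$, put $t_0 := R/(2b)$,
  and let $t \in [\,t_0,1\,]$.  As $\Phi_t$ is surjective, Fact
  \ref{fact:Lip} yields $\Hm^n \le L^n\,\Phi_{t\,*}\Hm^n$ on $B(p,b)$,
  so that
  \[
  \int_{B(p,b)} \phi(tr)\,d\Hm^n
  \le L^n \int_{W_t} \phi(r)\,d\Hm^n \le L^n C.
  \]
  Integrating in $t$, we find that $\int_{t_0}^1 \phi(tr)\,dt$ is finite
  a.e.~on $B(p,b)$.  On $\{R \le r < b\}$ this integral is
  $r^{-1}\int_{R/2}^R w(\rho)\,d\rho = +\infty$, because $n \ge 2$.
  Hence $\{R \le r < b\}$ is a null set for every $b$.
\end{proof}

\section{Laplacian Comparison} \label{sec:LapComp}

We first prove \eqref{eq:idea}, which involves no differentiable
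structure.

\begin{prop} \label{prop:min}
  If $u \ge 0$ is a Lipschitz function with compact support in
  $M \setminus \{p\}$, then
  \[
  \int_M \bigl(\lip(r+u) - 1\bigr)\,r\,d\mu \ge 0.
  \]
\end{prop}

\begin{proof}
  For $1/2 \le t < 1$ and $y \in M$, set
  \[
  u_t(y) := \min\{\,u(x) \mid x \in \Phi_t^{-1}(y)\,\} \ge 0.
  \]
  This is a Borel function, since
  $\{u_t \le c\} = \Phi_t(W_t \cap \{u \le c\})$ is $\sigma$-compact.
  Take $0 < a < b$ with $\supp u \subset \{a \le r \le b\}$.  Both $u$
  and $u_t$ vanish outside $K := \{a \le r \le 2b\}$, and
  $\mu(K) < +\infty$ by Lemma \ref{lem:pole}.  Since
  $u_t \circ \Phi_t \le u$, Lemma \ref{lem:mono} gives
  $\int u_t\,d\mu \le \int u\,d\mu$.  In other words,
  \[
  \int_K q_t\,r\,d\mu \ge 0,
  \quad\text{where}\quad q_t := \frac{u - u_t}{(1-t)\,r}.
  \]
  Let $y \in K$, and let $x$ attain the minimum $u_t(y)$.  By
  \eqref{eq:fiber}, we have $d(x,y) = r(y) - r(x) = (1-t)\,r(y)$, and so
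  \[
  q_t(y) = \frac{u(y) - u(x)}{d(x,y)}
  = \frac{(r+u)(y) - (r+u)(x)}{d(x,y)} - 1.
  \]
  Thus $|q_t|$ is bounded by the Lipschitz constant of $u$, and
  $\limsup_{t \to 1} q_t \le \lip(r+u) - 1$.  Fatou's lemma along a
  sequence $t \to 1$ proves the inequality with $K$ in place of $M$.
  Outside $K$ the integrand is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  Given $f$, put $u := s_\kappa(r)^{n-1} f$.  It is Lipschitz, and it is
  non-negative because $r \le R$.  For $\epsilon > 0$, we use
  \eqref{eq:slope}, $|\nabla r| = 1$, and
  $\alpha - 1 \le (\alpha^2-1)/2$ to get
  \[
  \lip(r+\epsilon u) - 1 = |\nabla r + \epsilon\nabla u| - 1
  \le \epsilon\,\langle \nabla r,\nabla u \rangle
  + \frac{\epsilon^2}{2}\,|\nabla u|^2 \quad\text{a.e.}
  \]
  Both terms on the right are bounded and vanish outside $\supp u$, so
  they are integrable with respect to $r\,d\mu$.  Apply Proposition
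  \ref{prop:min} to $\epsilon u$, divide by $\epsilon$, and let
  $\epsilon \to 0$.  Since $0 < r < R$ a.e., the result is
  \begin{align*}
    0 &\le \int_M
    \frac{\langle \nabla r,\nabla u \rangle}{s_\kappa(r)^{n-1}}\,d\Hm^n
    = \int_M \bigl\{ \langle \nabla r,\nabla f \rangle
    + (n-1)\cot_\kappa(r)\,f \bigr\}\,d\Hm^n.
  \end{align*}
  This is \eqref{eq:weak}.  The integrand being integrable for every
  $f$, we also see that $\cot_\kappa(r)$ is locally integrable on
  $M \setminus \{p\}$.

  The left-hand side of \eqref{eq:weak} is thus a positive linear
  functional on the Lipschitz functions with compact support in
  $M \setminus \{p\}$.  By the Riesz representation theorem it equals
  $\int f\,d\sigma$ for a Radon measure $\sigma \ge 0$ on
  $M \setminus \{p\}$.  If $f$ is smooth and compactly supported in the
  interior of a chart of $M^* \setminus \{p\}$, then, by definition,
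  \[
  (\blap r)(f) = \int \sqrt{|g|}\,g^{ij}\,\partial_j r\,\partial_i f\,dx
  = \int_M \langle \nabla r,\nabla f \rangle\,d\Hm^n.
  \]
  Therefore $d\blap r = d\sigma - (n-1)\cot_\kappa(r)\,d\Hm^n$ on the
  interior of $M^* \setminus \{p\}$.  Neither $\blap r$, whose
  derivatives are taken in the interior, nor $\Hm^n$ charges
  $\partial M^*$.  Hence $\blap r$ is a signed Radon measure satisfying
  \eqref{eq:main}.
\end{proof}

\begin{rem}
  One may instead define $\blap r$ with the Neumann convention, by test
  functions that need not vanish on $\partial M^*$.  This adds the
  restriction of $\sigma$ to $\partial M^*$, which is non-negative, so
  \eqref{eq:main} holds for that convention as well.
\end{rem}

\end{document}
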